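\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\zero}{\mathrm{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\g}{\mathsf{g}}
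\newcommand{\h}{\mathsf{h}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\Kos}{\mathsf{K}}
\newcommand{\cone}{\mathsf{G}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\uca}{\overline{\mathcal{C}}}
\newcommand{\ub}{\mathcal{U}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{A Short Proof of Fei's Theorem on Tensor Product Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple group of type $ADE$.
Fei proved that the ring of functions on the configuration space $\Conf_{2,1}$ of $G$ is an upper cluster algebra, with a basis of generic characters indexed by the lattice points of an explicit cone.
The slices of this cone count the tensor multiplicities of $G$.
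We give a short proof that works in the initial seed and uses no sequence of mutations.
The basis comes from counting the components of Lusztig's nilpotent variety, and the cone comes from a Frobenius splitting.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $c_{\mu,\nu}^\lambda$ be the multiplicity of the irreducible module $L(\lambda)$ in $L(\mu)\otimes L(\nu)$ for a simply connected simple group $G$.
A polyhedral model for these numbers is a family of polytopes whose lattice points count them.
The classical examples are the hives of Knutson and Tao \cite{KT} in type $A$ and the polytopes of Berenstein and Zelevinsky \cite{BZ} in all types.
In \cite{F}, Fei built another model out of the representations of a Dynkin quiver, and showed that its lattice points index a basis of an upper cluster algebra.
The goal of this paper is a short proof of that result.

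Let $Q$ be a quiver of type $ADE$ and $G$ the corresponding group.
The Auslander--Reiten theory of projective presentations of $Q$ gives an ice quiver with potential $(\Delta,W)$, called the \emph{iARt QP} and written $(\Delta_Q^2,W_Q^2)$ in \cite{F}.
Each vertex carries a triple of weights $\sigma$, and each frozen vertex $v$ carries a module $T_v$ over the Jacobian algebra.
The dimension vectors of the proper submodules of the $T_v$ define a cone $\cone\subset\mathbb{R}^{\Delta_0}$.
On the side of the group, take opposite maximal unipotent subgroups $U^-$ and $U$, and put $\Conf_{2,1}=(U^-\backslash G\times U^-\backslash G\times G/U)/\!\!/G$.
The ring $k[\Conf_{2,1}]$ is graded by triples of weights, and its component of weight $(\mu,\nu,\lambda)$ has dimension $c_{\mu,\nu}^\lambda$.
We recall all the definitions below.

\begin{theorem}[Fei {\cite[Theorem 8.1 and Section 5.2]{F}}]\label{T:intro}\
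\begin{enumerate}
\item The ring $k[\Conf_{2,1}]$ is the graded upper cluster algebra $\uca(\Delta,\mathcal{S};\sigma)$, where $\mathcal{S}$ is the lift of the standard cluster of $k[U]$.
\item The generic character maps the $\mu$-supported $\g$-vectors bijectively onto a basis of this algebra.
\item The $\mu$-supported $\g$-vectors are exactly the lattice points of $\cone$.
\end{enumerate}
In particular, $c_{\mu,\nu}^\lambda$ is the number of lattice points of $\cone$ of weight $(\mu,\nu,\lambda)$.
\end{theorem}

Here is the idea.
A component of $k[\Conf_{2,1}]$ is the subspace of $k[U]$ cut out by $2|Q_0|$ degree bounds.
We show that a $\mu$-supported $\g$-vector is a representation of $Q$ together with $2|Q_0|$ bounds on the socle and the top of its general extension to the preprojective algebra.
We then compare the two systems of bounds \emph{one at a time}.
A single degree bound has a codimension known from the Poincar\'e--Birkhoff--Witt theorem.
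The number of representations violating a single socle or top bound does not depend on the orientation of $Q$, and it is evident when the vertex concerned is a source or a sink.
These two numbers agree, and (1) and (2) follow.

For (3), linear algebra shows that if $\g$ is a lattice point of $\cone$, then $p\g$ is $\mu$-supported for every large prime $p$.
We divide by $p$ using a Frobenius splitting.

\subsection{Relation to Earlier Work}
The proof in \cite{F} realizes a cyclic symmetry of $\Conf_{2,1}$ as a long sequence of mutations, and transports cluster models along it by mutating quivers with potentials.
It also needs the rigidity of $W$ and the irreducibility of the initial variables.
None of this is used here.

Francone \cite{Fr} identified the tensor product algebra with an upper cluster algebra in all types, but his method gives neither a basis nor polytopes.
Our Proposition \ref{P:inclusion} is an instance of his monomial lifting.
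General criteria for generic characters to form a basis are given in \cite{Q,FW}, and the crystal structure of such bases is studied in \cite{Fc}.
These results rest on mutation invariance and on the existence of suitable mutation sequences.

Counting multiplicities by components of nilpotent varieties goes back to Lusztig.
The dual of his semicanonical basis is compatible with the degree bounds \cite{L2}, and Gei\ss, Leclerc and Schr\"oer \cite{GLSg} identified it with the generic basis of $k[U]$.
Our count replaces both theorems.
Lemma \ref{L:Ringel} is a form of Ringel's description of modules over the preprojective algebra \cite{R}; see \cite{KL} for a related categorification of triples of flags.
Lemma \ref{L:char} is known \cite{DWZ,P,Fs}, and our direct proof is modelled on \cite[Lemma 5.2]{DWZ}.
The Frobenius splitting is that of Benito, Muller, Rajchgot and Smith \cite{BMRS}.
We have not seen it applied to $\g$-vectors before.

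From \cite{F} we borrow the definitions and a few elementary observations, which we prove again.
Apart from textbook material we quote four results: Bautista's description of the category of presentations (Section \ref{ss:pres}), the theorem on upper bounds (Section \ref{ss:uca}), the cluster structure of $k[U]$ (Theorem \ref{T:U}), and a theorem on spaces of matrices (Theorem \ref{T:Hall}).
The first three are inputs of \cite{F} as well.

\subsection*{Outline of the Paper}
Section \ref{S:QP} introduces the iARt QP and shows that generic characters lie in its upper cluster algebra.
In Section \ref{S:supp} we describe and count the $\mu$-supported $\g$-vectors.
Section \ref{S:U} embeds the upper cluster algebra into $k[\Conf_{2,1}]$.
Parts (1) and (2) of Theorem \ref{T:intro} are proved in Section \ref{S:main}, and part (3) in Section \ref{S:cone}.

\subsection*{Notations and Conventions}
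The field $k$ is algebraically closed of characteristic zero.
An arrow $a$ goes from $ta$ to $ha$.
Paths are read from left to right, and maps are composed from right to left.
The simple and projective representations of $Q$ are $S_i$ and $P_i$, so $\rad P_i=\bigoplus_{i\to j}P_j$.
We write $\tp_i$ and $\soc_i$ for the components at $i$ of the top and the socle.
Unit vectors are denoted by $\e_i$, the positive part of a vector by $[\ ]_+$, and inequalities between vectors are entrywise.

Weights of $G$ are identified with $\Z^{Q_0}$ through the fundamental weights.
For a dimension vector $\gamma$, we put $\alpha(\gamma)=\sum_i\gamma(i)\alpha_i$, where the $\alpha_i$ are the simple roots.
Let $\Kos(\gamma)$ be the number of ways to write $\alpha(\gamma)$ as a sum of positive roots.
By Gabriel's theorem, $\Kos(\gamma)$ is the number of isomorphism classes of $\gamma$-dimensional representations of $Q$, for any orientation.
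The $\mu$ in ``$\mu$-supported'' stands for ``mutable'' and is not a weight.

\part{The iARt QP and its $\g$-vectors}

\section{The iARt QP and its Upper Cluster Algebra}\label{S:QP}

\subsection{Presentations}\label{ss:pres}
Let $C^2Q$ be the category of maps $f:f_+\to f_-$ between projective representations of $Q$, with the degreewise split exact structure.
Let $\w_\pm(f)\in\Z^{Q_0}$ record the multiplicities of the $P_i$ in $f_\pm$.
We write $f(M)$ for the minimal presentation of $M$, and set
$$\zero_P^-=(0\to P),\qquad \zero_P^+=(P\to0),\qquad \Id_P=(P\xrightarrow{1}P).$$
These objects are called \emph{negative}, \emph{positive} and \emph{neutral}.
For $P=P_i$ we use the subscript $i$.
We need the following facts from \cite[Sections 3 and 5]{B}.
\begin{itemize}
\item The indecomposable objects are the $f(M)$ with $M$ indecomposable, the $\zero_i^+$ and the $\Id_i$. The projective ones are the $\zero_i^-=f(P_i)$ and the $\Id_i$. The injective ones are the $\zero_i^+$ and the $\Id_i$.
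\item The functor $\Coker$ identifies $\Rep(Q)$ with $C^2Q$ modulo the morphisms that factor through injective objects.
\item There are almost split sequences. For $f$ indecomposable and not projective, $\tau f$ is the minimal presentation of $\Ker\mathcal{N}f$, where $\mathcal{N}$ is the Nakayama functor. Thus $\tau f(M)=f(\tau M)$, and $\tau\zero_i^+$ presents the injective hull of $S_i$.
\end{itemize}
Since $Q$ is Dynkin, each non-neutral indecomposable lies in a $\tau$-orbit that runs from some $\zero_j^+$ to some $\zero_i^-$.
We put $\e(f)=\e_j$ on the orbit of $\zero_j^+$, and $\e(\Id_i)=0$.

\subsection{The Quiver with Potential}
The vertices of $\Delta$ are the indecomposable objects of $C^2Q$.
Its arrows are the \emph{morphism arrows}, which are the arrows of the Auslander--Reiten quiver, and one \emph{translation arrow} $N\dashrightarrow\tau N$ for each non-projective $N$.
The negative, positive and neutral vertices are frozen.
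The full subquiver on the vertices $f(M)$ is denoted by $\Delta_Q$; it contains all the mutable vertices.

The potential $W$ is a sum, with signs, of all the triangles $\tau N\to L\to N\dashrightarrow\tau N$.
The signs chosen in \cite[Section 5.1]{F} will play no role.
The Jacobian algebra $J$ is defined by the cyclic derivatives of $W$ along all arrows, including those between frozen vertices.
The derivatives along the translation arrows are the \emph{mesh relations}.

\begin{lemma}\label{L:AR}\
\begin{enumerate}
\item Morphism arrows into a negative vertex start at negative vertices. Morphism arrows out of a positive vertex end at positive vertices.
\item The vertices can be totally ordered so that all morphism arrows increase.
\item The morphism arrows and the mesh relations present the category of indecomposable objects of $C^2Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(f,\zero_P^-)=\Hom(\Coker f,P)$ and $\Hom(\zero_P^+,f)=\Hom(P,\Ker f)$.
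As $kQ$ is hereditary, this gives (1).
It also shows that the right minimal almost split map to $\zero_i^-$ is the inclusion of $\bigoplus_{i\to j}\zero_j^-$.
A morphism to $\Id_i$ that is not a split epimorphism is not surjective in degree $+$, so it factors through $f(S_i)=(\rad P_i\to P_i)$.
Hence $f(S_i)\to\Id_i$ is the only arrow into $\Id_i$, and $\Id_i\to\tau^{-1}f(S_i)$ is the only arrow out of it.

An irreducible morphism $f(M)\to f(N)$ induces a nonzero non-isomorphism $M\to N$.
Both $\Rep(Q)$ and the category of positive objects are directed, and $S_i$ precedes $\tau^{-1}S_i$ when the latter exists.
So there is no cycle of morphism arrows, which is (2).

For (3), we assign morphisms to the arrows by induction on their heads.
At a projective vertex, use the inclusions above.
At a non-projective $N$, the arrows out of $\tau N$ already form a left minimal almost split map.
Use the components of its cokernel, with signs chosen so that the mesh relation holds.
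Every morphism is now a combination of paths.
Let $\sum_a r_aa$ be a relation ending at $N$, where $a$ runs over the arrows into $N$.
The morphism $(r_a)$ is zero if $N$ is projective, and factors through $\tau N$ otherwise.
After subtracting a multiple of the mesh relation, each $r_a$ is therefore a relation ending at an earlier vertex, and we conclude by induction.
\end{proof}

By (3), every $J$-module restricts to a linear functor on $C^2Q$.
Conversely, such a functor is a $J$-module on which the translation arrows act by zero.
Write $a,a'$ for morphism arrows and $c,c'$ for translation arrows.
The derivatives of $W$ along the morphism arrows say that
\begin{equation}\label{eq:move}
ca=\begin{cases}0&\text{if $ha$ is injective,}\\ \pm a'c'&\text{otherwise,}\end{cases}
\qquad
ac=\begin{cases}0&\text{if $ta$ is projective,}\\ \pm c'a'&\text{otherwise.}\end{cases}
\end{equation}
We can thus move all translation arrows to one end of a path.
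Hence long paths vanish, and $J$ is finite-dimensional.

\subsection{The Graded Upper Cluster Algebra}\label{ss:uca}
Take a variable $x_v$ for each vertex.
For a mutable vertex $u$, put
$$y_u=x^{-b_u}=\prod_{v\to u}x_v\Big/\prod_{u\to w}x_w,$$
where the products run over arrows of both kinds.
Order the Laurent monomials lexicographically, giving priority to the earlier vertices in Lemma \ref{L:AR}(2).
The earliest variable in $y_u$ is $x_{\tau u}$, and its exponent is $-1$.
So $y_u<1$, and the exchange matrix $(b_u)$ has full rank.
The same holds for $\Delta_Q$, because $\tau u$ is a vertex of $\Delta_Q$.

Give $x_f$ the weight $\sigma(f)=(\e(f),\w_-(f),\w_+(f))$.
The \emph{weight} of $\g\in\Z^{\Delta_0}$ is that of $x^\g$.
Each $y_u$ has weight zero.
For $\w_\pm$, this is additivity on the two almost split sequences that start and end at $u$.
For $\e$, Lemma \ref{L:AR}(1) shows that $\tau$ matches the non-neutral heads of the morphism arrows out of $u$ with the non-neutral tails of those into $u$.

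The \emph{upper cluster algebra} $\uca$ consists of the functions that are, in every seed, Laurent polynomials over $k$ with no negative power of a frozen variable.
For a commutative ring $F$, let $\ub_F$ be the set of $z\in F[x_v^{\pm1}]$ satisfying two conditions:
\begin{itemize}
\item[(U1)] no frozen variable has a negative exponent in $z$;
\item[(U2)] for $u$ mutable and $m>0$, the coefficient of $x_u^{-m}$ in $z$ is divisible by $(1+y_u)^m$.
\end{itemize}
Condition (U2) says that $z$ is Laurent in the adjacent seeds.
When the exchange matrix has full rank, this implies that $z$ is Laurent in all seeds \cite[Corollary 1.9]{BFZ}.
No exchange binomial is divisible by a frozen variable, so the order of $z$ along that variable is the same in all seeds.
Therefore $\uca=\ub_k$.
This algebra is graded by $\sigma$.

\subsection{The Generic Character}
Let $\bP_v$ and $\bI_v$ be the indecomposable projective and injective $J$-modules, and write $\bP(\beta)=\bigoplus_v\beta(v)\bP_v$.
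A $J$-module is \emph{$\mu$-supported} if it vanishes at all frozen vertices.
A vector $\g\in\Z^{\Delta_0}$ is \emph{$\mu$-supported} if the cokernel $M$ of a general map
\begin{equation}\label{eq:d}
d:\bP([\g]_+)\to\bP([-\g]_+)
\end{equation}
is $\mu$-supported.
Its \emph{generic character} \cite{P} is then
$$C_W(\g)=x^\g\sum_{e}\chi(\Gr^e(M))\,y^e.$$
Here $\Gr^e(M)$ is the variety of $e$-dimensional quotients of $M$, and $\chi$ is the Euler characteristic.
The character is homogeneous of the same weight as $\g$.
Its leading term is $x^\g$, so distinct vectors have linearly independent characters.

\begin{lemma}\label{L:char}
If $\g$ is $\mu$-supported, then $C_W(\g)\in\ub_\Z$.
\end{lemma}

\begin{proof}
Fix any vertex $u$, and put $M_\inn=\bigoplus_{v\to u}M(v)$ and $M_\out=\bigoplus_{u\to w}M(w)$.
The arrows at $u$ and the second derivatives of $W$ give maps
$$M(u)\xrightarrow{\psi}M_\out\xrightarrow{\delta}M_\inn\xrightarrow{\phi}M(u),\qquad \delta\psi=0,\quad \phi\delta=0.$$
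The relations of $J$ that end at $u$ are the derivatives along the arrows out of $u$.
So $\Coker\phi$ and $\Ker\phi/\Img\delta$ are $\Tor_0$ and $\Tor_1$ of $M$ with the simple left module at $u$.
Their dimensions are the multiplicities of $\bP_u$ in the target and the source of the minimal presentation of $M$.
Any other presentation is obtained by adding an identity and a map to zero.
Hence
\begin{equation}\label{eq:g}
\g(u)\geq\dim M_\inn-\dim M(u)-\rank\delta.
\end{equation}

Let $L\subseteq M$ be a submodule.
Put $L'=\phi(L_\inn)$, $L''=\psi^{-1}(L_\out)$ and $r=\dim L''/L'$.
The map $\delta$ sends $L_\out$ into $L_\inn\cap\Ker\phi$ and kills $\Img\psi$, so
\begin{align*}
\rank\delta&\leq\dim(L_\inn\cap\Ker\phi)+\dim M_\out/(L_\out+\Img\psi)\\
&=\dim L_\inn+\dim M_\out/L_\out-\dim M(u)+r.
\end{align*}
Together with \eqref{eq:g}, this bounds the exponent of $x_u$ in $x^\g y^{\dv M/L}$:
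$$\g(u)+\dim M_\out/L_\out-\dim M_\inn/L_\inn\geq-r.$$

If $u$ is frozen, then $r=0$, and we get (U1).
If $u$ is mutable, the submodules that agree with $L$ away from $u$ correspond to the subspaces of $L''/L'$.
These form a union of Grassmannians, and together they contribute $(1+y_u)^r$ times a monomial in which $x_u$ has exponent at least $-r$.
Each such contribution satisfies (U2) at $u$.
Integrating over the spaces $(L(v))_{v\neq u}$ with respect to $\chi$, we see that $C_W(\g)$ does too.
\end{proof}

\section{The $\mu$-supported $\g$-vectors}\label{S:supp}

\subsection{The Modules $T_v$}
Two of the three families are functors on $C^2Q$:
$$T_{\zero_i^+}(f)=\tp_if_+,\qquad T_{\Id_i}(f)=\tp_if_-.$$
The module $T_{\zero_i^-}$ is $k$ on the $\tau$-orbit of $\zero_i^-$ and zero elsewhere.
On it, the translation arrows of the orbit act by $1$ and all morphism arrows act by $0$.

Let $(v_i)_{i\in Q_0}$ be the negative, the positive or the neutral vertices.
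An arrow $i\to j$ of $Q$ gives an inclusion $P_j\to P_i$, and so a morphism $v_j\to v_i$.

\begin{lemma}\label{L:T}
For any $J$-module $M$, taking the component at $v_i$ identifies $\Hom_J(M,T_{v_i})$ with the linear forms on $M(v_i)$ that kill the image of $\bigoplus_{i\to j}M(v_j)$.
In particular, $M$ is $\mu$-supported if and only if $\Hom_J(M,T_v)=0$ for all frozen $v$.
\end{lemma}

\begin{proof}
The module $T_{v_i}$ is $k$ at $v_i$ and zero at the other $v_j$, so the component is such a form.
We show that each such form $\xi$ extends uniquely.

Let $v_i=\Id_i$.
The form $\xi$ defines a transformation $M(\Id_P)\to\tp_iP$, natural in $P$.
The functor $T_{v_i}$ takes the canonical morphism $f\to\Id_{f_-}$ to the identity.
So the only candidate for the extension is the composite
$$M(f)\to M(\Id_{f_-})\to\tp_if_-,$$
which is natural in $f$.
By \eqref{eq:move}, a translation arrow followed by morphism arrows ending at an injective vertex is zero in $J$.
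So the composite kills the images of the translation arrows, and it is a homomorphism.
The case $v_i=\zero_i^+$ is the same, with the morphism $f\to\zero^+_{f_+}$.

Let $v_i=\zero_i^-$.
The only candidate at $\tau^{-t}v_i$ is $\xi\circ M(c^t)$, where $c^t$ is the path of $t$ translation arrows to $v_i$.
If $a$ is a morphism arrow into $\tau^{-t}v_i$, then by \eqref{eq:move} the path $ac^t$ is zero or equals, up to sign, a path ending with an arrow $v_j\to v_i$.
So $\xi\circ M(ac^t)=0$, as required.

Finally, suppose that $M(v_i)\neq0$ for some $i$.
We can choose $i$ so that $M(v_j)=0$ for all arrows $i\to j$, and then $\Hom_J(M,T_{v_i})\neq0$.
The converse is clear.
\end{proof}

The lemma says that $T_{v_i}$ is the kernel of $\bI_{v_i}\to\bigoplus_{i\to j}\bI_{v_j}$, which is its definition in \cite[Section 5.2]{F}.
In particular, the socle of $T_v$ is the simple module at $v$.

For $d$ as in \eqref{eq:d}, the space $\Hom_J(\Coker d,T)$ is the kernel of
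\begin{equation}\label{eq:test}
\Hom_J(d,T):\ \bigoplus_f[-\g(f)]_+\,T(f)\longrightarrow\bigoplus_f[\g(f)]_+\,T(f).
\end{equation}
We say that $\g$ \emph{passes at $v$} if $\Hom_J(d,T_v)$ is injective for some $d$, or equivalently for general $d$.
By Lemma \ref{L:T}, $\g$ is $\mu$-supported if and only if it passes at every frozen vertex.
In this test we may add the same projective module to both terms of \eqref{eq:d}.
Indeed, a general map is invertible on the added summand, which then splits off.

\subsection{Socles and Tops}
For a representation $M$ of $Q$, let $\Lambda_M$ be the space of families $b=(b_a:M(ha)\to M(ta))_{a\in Q_1}$ such that
\begin{equation}\label{eq:pre}
\sum_{ta=i}b_aM(a)=\sum_{ha=i}M(a)b_a\qquad\text{for all }i.
\end{equation}
The pairs $(M,b)$ are the modules over the preprojective algebra.
Explicitly, $\soc_i(M,b)$ is the common kernel of all the maps $M(a)$ and $b_a$ out of $M(i)$, and $\tp_i(M,b)$ is $M(i)$ modulo the images of all those into $M(i)$.
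Define two vectors by
$$\sv(M)(i)=\min_{b\in\Lambda_M}\dim\soc_i(M,b),\qquad \tv(M)(i)=\min_{b\in\Lambda_M}\dim\tp_i(M,b).$$

\begin{lemma}\label{L:Ringel}
Let $Y=f(M)$ and $X=\tau^{-1}Y$.
With $\theta$ running over $\Hom(X,Y)$,
$$\sv(M)(i)=\min_\theta\dim\Ker(\tp_i\theta_+),\qquad \tv(M)(i)=\min_\theta\dim\Coker(\tp_i\theta_-).$$
Moreover, $(\w_+-\w_-)(X)-(\w_+-\w_-)(Y)=\alpha(\dv M)$.
\end{lemma}

\begin{proof}
Consider the presentations
\begin{align*}
\tilde X&:\ \bigoplus_iM(i)\otimes P_i\longrightarrow\bigoplus_aM(ha)\otimes P_{ta},\\
\tilde Y&:\ \bigoplus_aM(ta)\otimes P_{ha}\longrightarrow\bigoplus_iM(i)\otimes P_i,
\end{align*}
whose components are $M(a)\otimes1$ and $-1\otimes a$.
Then $\tilde Y$ is the standard projective resolution of $M$, and $\mathcal{N}\tilde X$ is its standard injective resolution.
So $\tilde X$ and $\tilde Y$ differ from $X$ and $Y$ by neutral summands.
This gives the last formula.

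Since $\tilde Y$ resolves $M$, a homotopy class of morphisms $\tilde X\to\tilde Y$ is a map $\tilde X_-\to M$ that vanishes on the image of $\tilde X_+$.
A map $\tilde X_-\to M$ is a family $b$, and the vanishing condition is \eqref{eq:pre}.
The class of $b$ is represented by the morphism with components $b_a\otimes1$ in both degrees.
Applying $\tp_i$ to this morphism gives the square
$$\begin{array}{ccc}
M(i)&\xrightarrow{(M(a))}&\bigoplus_{ta=i}M(ha)\\[3pt]
{\scriptstyle(b_a)}\big\downarrow&&\big\downarrow{\scriptstyle(b_a)}\\[3pt]
\bigoplus_{ha=i}M(ta)&\xrightarrow{(M(a))}&M(i).
\end{array}$$
The induced map between the kernels of the rows has kernel $\soc_i(M,b)$.
The induced map between their cokernels has cokernel $\tp_i(M,b)$.
These two induced maps are homotopy invariants.
For the corresponding $\theta:X\to Y$ they are $\tp_i\theta_+$ and $\tp_i\theta_-$, because $\tp_i$ kills the differentials of $X$ and $Y$.
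\end{proof}

Let $\g\in\Z^{\Delta_0}$ have weight $(\mu,\nu,\lambda)$.
Following \cite[Section 6.3]{F}, put
$$\h(f)=\sum_{t\geq0}\g(\tau^tf)\qquad\text{for $f$ in $\Delta_Q$},$$
where the sum stops at the negative vertex of the orbit.
The vector $\h$ is equivalent to the restriction of $\g$ to $\Delta_Q$.
Given $\h$, the weight $\mu$ is equivalent to the positive coordinates of $\g$, and $\nu$ to the neutral ones.
So $(\h,\mu,\nu)$ is a system of coordinates on the lattice $\Z^{\Delta_0}$.
A vector $\h\geq0$ is the same as an isomorphism class of representations, namely $M_\h=\bigoplus_f\h(f)\Coker f$.

\begin{theorem}\label{T:supp}
The vector $\g$ is $\mu$-supported if and only if
$$\h\geq0,\qquad \sv(M_\h)\leq\mu,\qquad \tv(M_\h)\leq\nu.$$
In that case, $\mu+\nu-\lambda=\alpha(\dv M_\h)$.
\end{theorem}

\begin{proof}
Let $v$ be negative and $f_t=\tau^{-t}v$.
For $T=T_v$, the matrix \eqref{eq:test} has an arbitrary entry from a copy of $T(f_s)$ to a copy of $T(f_t)$ if $t\leq s$, and a zero entry otherwise.
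Such a staircase matrix can be injective if and only if $\g(f_0)+\dots+\g(f_s)\geq0$ for all $s$.
So $\g$ passes at all negative vertices if and only if $\h\geq0$ and $\mu\geq0$.
Both sides of the theorem imply these inequalities, and we assume them from now on.

Take $X$ and $Y$ as in Lemma \ref{L:Ringel} for $M=M_\h$, and put $n_i=\g(\Id_i)$.
Writing $[\ ]$ for the vector of multiplicities of the indecomposable summands, we have
\begin{equation}\label{eq:XY}
\g=[Y]+\sum_i\mu(i)[\zero_i^+]+\sum_in_i[\Id_i]-[X].
\end{equation}
With Lemma \ref{L:Ringel}, this gives $\lambda-\nu=\mu-\alpha(\dv M)$.
It also gives $\nu(i)=n_i+\dim\tp_iY_--\dim\tp_iX_-$, so that
\begin{equation}\label{eq:n}
\tv(M)(i)\leq\nu(i)\iff\min_\theta\dim\Ker(\tp_i\theta_-)\leq n_i.
\end{equation}
If some $n_i$ is negative, then \eqref{eq:n} fails, and every $\Coker d$ is nonzero at $\Id_i$.
So we may also assume that all $n_i\geq0$.

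Translation arrows act by zero on the remaining modules $T_v$.
By \eqref{eq:XY}, $\g$ passes at such a $v$ if and only if $T_v$ takes some morphism
$$X\longrightarrow Y\oplus\bigoplus_j\mu(j)\zero_j^+\oplus\bigoplus_jn_j\Id_j$$
to an injection.
Let $\theta:X\to Y$ be the first component.
Recall that $\Hom(X,\zero_i^+)=\Hom(X_+,P_i)$ and $\Hom(X,\Id_i)=\Hom(X_-,P_i)$.

For $v=\Id_i$ we obtain a map $\tp_iX_-\to\tp_iY_-\oplus k^{n_i}$.
Its components are $\tp_i\theta_-$ and an arbitrary linear map.
So $\g$ passes at $\Id_i$ if and only if \eqref{eq:n} holds.

For $v=\zero_i^+$ we obtain a map $\tp_iX_+\to\tp_iY_+\oplus k^{\mu(i)}\oplus k^{n_i}$.
Its components are $\tp_i\theta_+$, an arbitrary linear map, and zero; the last one vanishes because it factors through the differential of $X$.
By Lemma \ref{L:Ringel}, $\g$ passes at $\zero_i^+$ if and only if $\sv(M)(i)\leq\mu(i)$.
\end{proof}

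\subsection{Changing the Orientation}

\begin{lemma}\label{L:count}
For $n\geq0$, exactly $\Kos(\gamma-n\e_i)$ isomorphism classes of $\gamma$-dimensional representations $M$ satisfy $\sv(M)(i)\geq n$.
The same is true for $\tv$.
\end{lemma}

\begin{proof}
Let $\Rep_\gamma(Q)$ be the space of $\gamma$-dimensional representations, and let $\Lambda$ be the variety of all pairs $(M,b)$ with $M\in\Rep_\gamma(Q)$ and $b\in\Lambda_M$.
Under the trace pairing, \eqref{eq:pre} says that $b$ annihilates the tangent space of the orbit of $M$.
So $\Lambda$ is the union of the conormal bundles of the finitely many orbits.
Each bundle is irreducible of dimension $\dim\Rep_\gamma(Q)$, so their closures are the distinct irreducible components of $\Lambda$, as in \cite[Proposition 14.2]{L1}.
By semicontinuity, $\sv(M)(i)$ is the generic value of $\dim\soc_i$ on the component of $M$.

Reversing an arrow $a$ and replacing $(M(a),b_a)$ by $(b_a,-M(a))$ identifies the varieties $\Lambda$ of the two orientations.
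This identification preserves socles and tops.
So the number we want does not depend on the orientation, and we may assume that $i$ is a source.
Then $\soc_i(M,b)$ does not involve $b$, and its dimension is the multiplicity of $S_i$ as a direct summand of $M$.
The representations with at least $n$ such summands are the $nS_i\oplus M'$ with $\dv M'=\gamma-n\e_i$.
For $\tv$, make $i$ a sink instead.
\end{proof}

\part{The Basis and the Cone}

\section{Restriction to the Unipotent Group}\label{S:U}

\subsection{Degree Bounds}
Let $H$ be the maximal torus normalizing $U$ and $U^-$.
Let $\n$ be the Lie algebra of $U$, with Chevalley generators $E_i$.
A function $\varphi$ on $U$ has \emph{weight} $\beta$ if $\varphi(huh^{-1})=h^\beta\varphi(u)$ for $h\in H$.
For a nonzero rational function $\varphi$ on $U$, define vectors $\deg^l\varphi$ and $\deg^r\varphi$ by
$$\deg^l_i\varphi=\deg_t\varphi(\exp(tE_i)u),\qquad \deg^r_i\varphi=\deg_t\varphi(u\exp(tE_i)),$$
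where the degrees are taken in $k(U)(t)$.
We give $0$ the degree $-\infty$.
Degrees are additive on products, and the degree of a sum is at most the largest degree of its terms.

The ring $k[U]$ is the graded dual of the enveloping algebra $U(\n)$.
Under this duality, $\deg_i^l\varphi<n$ means that $\varphi$ kills $E_i^nU(\n)$, and $\deg_i^r\varphi<n$ means that $\varphi$ kills $U(\n)E_i^n$.
By the Poincar\'e--Birkhoff--Witt theorem, $U(\n)$ is a domain whose component of weight $\alpha(\gamma)$ has dimension $\Kos(\gamma)$.
Hence $\dim k[U]_{\alpha(\gamma)}=\Kos(\gamma)$, and
\begin{equation}\label{eq:codim}
\operatorname{codim}\{\varphi\in k[U]_{\alpha(\gamma)}\mid\deg_i^l\varphi<n\}=\Kos(\gamma-n\e_i).
\end{equation}
The same formula holds for $\deg_i^r$.

Put $R=k[\Conf_{2,1}]$.
Its graded components are $R_{\mu,\nu,\lambda}=(L(\mu)\otimes L(\nu)\otimes L(\lambda)^\vee)^G$.
For $s\in R$, let $\bar s(u)=s(U^-u,U^-,U)$.\footnote{In \cite{F} the element $u$ is put in the second factor. The two choices differ by exchanging the first two factors, and ours is the one for which the function $s_f$ below has weight $\sigma(f)$.}
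The next lemma is classical \cite{PRV}.

\begin{lemma}\label{L:PRV}
The map $s\mapsto\bar s$ is an isomorphism from $R_{\mu,\nu,\lambda}$ onto
$$\{\varphi\in k[U]_{\mu+\nu-\lambda}\mid\deg^l\varphi\leq\mu,\ \deg^r\varphi\leq\nu\}.$$
\end{lemma}

\begin{proof}
Both spaces vanish unless $\mu$ and $\nu$ are dominant.
Let $\eta_\mu$ be a lowest weight vector of $L(\mu)^\vee$.
An element $s\in R_{\mu,\nu,\lambda}$ amounts to a $U$-invariant vector $\xi\in L(\mu)\otimes L(\nu)$ of weight $\lambda$, and $\bar s(u)=\langle\xi,\eta_\mu\otimes u\eta_\nu\rangle$.
As a $U(\n)$-module, $L(\mu)^\vee$ is generated by $\eta_\mu$ with the relations $E_i^{\mu(i)+1}\eta_\mu=0$.
So $D\mapsto\eta_\mu\otimes D\eta_\nu$ identifies the $\n$-coinvariants of $L(\mu)^\vee\otimes L(\nu)^\vee$ with
$$U(\n)\Big/\sum_i\left(E_i^{\mu(i)+1}U(\n)+U(\n)E_i^{\nu(i)+1}\right).$$
Now take duals.
\end{proof}

\subsection{The Seed}
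We recall the standard seed of $k[U]$ for a reduced word of $w_0$ adapted to $Q$, labelled as in \cite[Section 6.3]{F}.
If $f$ is a vertex of $\Delta_Q$ with $\e(f)=\e_j$, then $\w_+(f)-\w_-(f)$ is an extremal weight of $L(\e_j)$.
The associated generalized minor is
$$m_f(u)=\langle\eta_{\e_j},u\,\zeta_f\rangle,$$
where $\zeta_f$ is the normalized extremal vector of that weight.

\begin{theorem}[{\cite{BFZ,GLSa}, \cite[Theorem 3.3]{GLSk}, \cite[Corollary 1.5]{GLSf}}]\label{T:U}
The $m_f$ are algebraically independent.
The ring $k[U]$ is the upper cluster algebra of the seed $(\Delta_Q,\{m_f\})$, with the frozen variables not inverted.
\end{theorem}

\begin{lemma}\label{L:deg}
The minor $m_f$ has weight $\e(f)+\w_-(f)-\w_+(f)$.
Its degrees are $\deg^lm_f=\e(f)$ and $\deg^rm_f=\w_-(f)$.
\end{lemma}

\begin{proof}
The weight is clear, and so is the bound $\deg^lm_f\leq\e_j$.
If $\deg^lm_f$ were zero, then $m_f$ would be constant, which it is not.

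Since $\zeta_f$ is extremal, $\exp(tE_i)\zeta_f$ has degree $[\w_-(f)-\w_+(f)]_+(i)$ in $t$.
This is $\deg^r_im_f$, because $\eta_{\e_j}$ generates $L(\e_j)^\vee$ under $U$.
It remains to see that $f_+$ and $f_-$ have no common summand.
The indecomposable module $N=\Coker f$ has no self-extensions.
So every map $f_+\to N$ factors through $f$ and lands in $\rad N$.
A common summand would give a map that does not.
\end{proof}

Put $m_f=1$ for $f$ positive or neutral.
By Lemmas \ref{L:PRV} and \ref{L:deg}, for each vertex $f$ there is a unique $s_f\in R_{\sigma(f)}$ with $\bar s_f=m_f$.
These functions form the cluster $\mathcal{S}$.
A monomial of given weight in the $s_f$ is determined by its exponents on $\Delta_Q$, so the $s_f$ are algebraically independent by Theorem \ref{T:U}.
From now on we take $x_f=s_f$.

\begin{proposition}\label{P:inclusion}
The algebra $\uca$ is a graded subalgebra of $R$.
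\end{proposition}

\begin{proof}
Let $z\in\uca$ have weight $(\mu,\nu,\lambda)$, and let $\varphi$ be obtained from $z$ by substituting $m_f$ for $x_f$.
Setting the positive and neutral variables to $1$ turns (U1) and (U2) into the same conditions for $\Delta_Q$.
So $\varphi\in k[U]$ by Theorem \ref{T:U}.
By Lemma \ref{L:deg}, a monomial $x^\beta$ of $z$ becomes a function of weight $\mu+\nu-\lambda$ with
$$\deg^l_i=\mu(i)-\beta(\zero_i^+),\qquad \deg^r_i=\nu(i)-\beta(\Id_i).$$
By (U1), we get $\deg^l\varphi\leq\mu$ and $\deg^r\varphi\leq\nu$.
Hence $\varphi=\bar s$ for some $s\in R_{\mu,\nu,\lambda}$.
After multiplying $z$ and $s$ by a monomial that clears the denominators of $z$, we have two elements of one component of $R$ with the same restriction to $U$.
So $z=s$.
\end{proof}

\section{Cluster Structure on $k[\Conf_{2,1}]$}\label{S:main}

\begin{theorem}\label{T:main}
We have $\uca=R$ as graded algebras.
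The characters $C_W(\g)$ of the $\mu$-supported vectors $\g$ of weight $(\mu,\nu,\lambda)$ form a basis of $R_{\mu,\nu,\lambda}$.
\end{theorem}

\begin{proof}
These characters are linearly independent, and they lie in $\uca\cap R_{\mu,\nu,\lambda}$ by Lemma \ref{L:char} and Proposition \ref{P:inclusion}.
It suffices to show that their number is $\dim R_{\mu,\nu,\lambda}$.
We may assume that $\mu$ and $\nu$ are dominant and that $\mu+\nu-\lambda=\alpha(\gamma)$ with $\gamma\geq0$, since otherwise $R_{\mu,\nu,\lambda}=0$.

For each $\gamma$-dimensional representation $M=M_\h$, let $\g_M$ be the vector with coordinates $(\h,\sv(M),\tv(M))$.
It is $\mu$-supported by Theorem \ref{T:supp}.
Let $\varphi_M$ be the restriction of $C_W(\g_M)$ to $U$.
By Theorem \ref{T:supp} and Lemma \ref{L:PRV},
$$\varphi_M\in k[U]_{\alpha(\gamma)},\qquad \deg^l\varphi_M\leq\sv(M),\qquad \deg^r\varphi_M\leq\tv(M).$$
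As a Laurent polynomial in the $m_f$, the function $\varphi_M$ has as leading exponent the restriction of $\g_M$ to $\Delta_Q$, and this determines $M$.
So the $\varphi_M$ are linearly independent.
There are $\Kos(\gamma)$ of them, so they form a basis of $k[U]_{\alpha(\gamma)}$.

Fix $i$ and $n\geq1$.
The subspace $\{\deg^l_i<n\}$ contains every $\varphi_M$ with $\sv(M)(i)<n$.
By Lemma \ref{L:count} the remaining basis vectors are $\Kos(\gamma-n\e_i)$ in number, and by \eqref{eq:codim} this is the codimension of the subspace.
So the subspace is spanned by the $\varphi_M$ with $\sv(M)(i)<n$.
In the same way, $\{\deg^r_i<n\}$ is spanned by the $\varphi_M$ with $\tv(M)(i)<n$.

An intersection of subspaces spanned by subsets of one basis is spanned by the common members of those subsets.
Lemma \ref{L:PRV} therefore gives
$$\dim R_{\mu,\nu,\lambda}=\#\{M\mid\dv M=\gamma,\ \sv(M)\leq\mu,\ \tv(M)\leq\nu\},$$
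where $M$ is taken up to isomorphism.
By Theorem \ref{T:supp}, this is the number of $\mu$-supported vectors of weight $(\mu,\nu,\lambda)$.
\end{proof}

\begin{example}
Let $Q$ be $1\to2$.
The only mutable vertex is $f=f(S_1)$.
It receives arrows from $\zero_1^-,\Id_2,\zero_1^+$ and sends arrows to $\zero_2^+,\Id_1,\zero_2^-$.
The minors are $m_f=u_{12}$, $m_{\zero_2^-}=u_{13}$ and $m_{\zero_1^-}=u_{12}u_{23}-u_{13}$.
For $M=S_2$ we have $\sv(M)=\tv(M)=\e_2$ and $\g_M=\e_{\zero_2^+}+\e_{\Id_1}+\e_{\zero_2^-}-\e_f$.
The general cokernel is the simple module at $f$, and $\varphi_M=(m_{\zero_2^-}+m_{\zero_1^-})/m_f=u_{23}$.
\end{example}

\section{The Cone $\cone$}\label{S:cone}

\subsection{Large Multiples}

\begin{definition}[\cite{F}]
The cone $\cone\subset\mathbb{R}^{\Delta_0}$ is defined by $\g\cdot\dv S\geq0$ for all frozen $v$ and all proper submodules $S\subsetneq T_v$.
\end{definition}

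As noted in \cite{F}, the inequality for $S=T_v$ follows from these.
Indeed, for $v=\zero_i^-,\zero_i^+,\Id_i$, let $w$ be the positive vertex in the orbit of $\zero_i^-$, the vertex $\Id_i$, and the vertex $\zero_i^-$ respectively.
Then $T_v(w)=k$, and the arrows into $w$ act by zero.
So $T_v$ has a simple quotient at $w\neq v$; in particular no $T_v$ is simple.
Thus $\dv T_v$ is the sum of the dimension vectors of two proper submodules, namely the kernel of this quotient and the socle of $T_w$.

We use the following linear version of Hall's marriage theorem.

\begin{theorem}[\cite{K,DM}]\label{T:Hall}
Let $\mathcal{X}\subseteq\Hom(V,V')$ be a linear space of maps between finite-dimensional vector spaces.
Suppose that $\dim\mathcal{X}V_0\geq\dim V_0$ for every subspace $V_0\subseteq V$.
Then $\mathcal{X}\otimes\Mat_N(k)$ contains an injective map for every sufficiently large $N$.
\end{theorem}

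When $\dim V=\dim V'$, King's criterion \cite[Proposition 3.1]{K} says that a basis of $\mathcal{X}$ lies outside the null cone of $\mathrm{SL}(V)\times\mathrm{SL}(V')$, and then \cite[Theorem 1.8]{DM} applies.
In general, put $c=\dim V'-\dim V$ and apply this case to the subspace $\mathcal{X}\oplus\Hom(k^c,V')$ of $\Hom(V\oplus k^c,V')$.

\begin{lemma}\label{L:multiple}
Let $\g\in\Z^{\Delta_0}$.
If $\g$ is $\mu$-supported, then $\g\in\cone$.
If $\g\in\cone$, then $N\g$ is $\mu$-supported for every sufficiently large $N$.
\end{lemma}

\begin{proof}
If \eqref{eq:test} is injective for $T_v$, then it is injective for each submodule $S$.
Comparing dimensions gives $\g\cdot\dv S\geq0$.

Conversely, let $\g\in\cone$, and let $\mathcal{X}$ be the space of all the maps \eqref{eq:test} for $T=T_v$.
Given a subspace $V_0$ of the source, let $S\subseteq T_v$ be the submodule generated by all components of all vectors in $V_0$.
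The entries of $d$ can be chosen independently, so
$$V_0\subseteq\bigoplus_f[-\g(f)]_+\,S(f),\qquad \mathcal{X}V_0=\bigoplus_f[\g(f)]_+\,S(f).$$
Hence $\dim\mathcal{X}V_0-\dim V_0\geq\g\cdot\dv S\geq0$.
The corresponding space for $N\g$ is $\mathcal{X}\otimes\Mat_N(k)$.
By Theorem \ref{T:Hall}, $N\g$ passes at $v$ for all large $N$.
\end{proof}

\subsection{Dividing by a Prime}

\begin{theorem}\label{T:cone}
The $\mu$-supported vectors are exactly the lattice points of $\cone$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:multiple}, it remains to show that a lattice point $\g\in\cone$ is $\mu$-supported.
By Theorem \ref{T:main}, the leading exponent of any nonzero element of $\uca$ is $\mu$-supported.
So it suffices to find an element of $\uca$ with leading term $x^\g$.

Put $D=\dim\bP([-\g]_+)$.
Let $\Omega$ be the finite set of lattice points of the form $\g-\sum_ur_ub_u$ with real numbers $0\leq r_u\leq D$.
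Since every $y_u<1$, the largest point of $\Omega$ is $\g$.
For a field $F$, consider the following problem:
\begin{equation}\label{eq:problem}
\text{find } z=\sum_{\beta\in\Omega}c_\beta x^\beta\in\ub_F\ \text{ with } c_\g=1.
\end{equation}
The quotient of $\Z[x_v^{\pm1}]$ by $(1+y_u)^m$ is a free abelian group, because $\Z[x_v^{\pm1}]$ is a free $\Z[y_u^{\pm1}]$-module.
So \eqref{eq:problem} is a finite system of linear equations in the $c_\beta$, with integer coefficients that do not depend on $F$.
The rank of an integer matrix is preserved modulo almost all primes.
It therefore suffices to solve \eqref{eq:problem} over $\mathbb{F}_p$ for all large primes $p$.

Let $\kappa$ be the linear operator on $\mathbb{F}_p[x_v^{\pm1}]$ that sends $x^{p\beta}$ to $x^\beta$ and kills all other monomials.
It satisfies $\kappa(z_1^pz_2)=z_1\kappa(z_2)$.
It preserves $\ub_{\mathbb{F}_p}$, as in \cite[Theorem 3.7]{BMRS}.
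Indeed, (U1) is clear.
For (U2), write the coefficient of $x_u^{-pm}$ in $z$ as $(1+y_u)^{pm}z'$.
Then the coefficient of $x_u^{-m}$ in $\kappa(z)$ is $(1+y_u)^m\kappa(z')$.

For large $p$, the vector $p\g$ is $\mu$-supported by Lemma \ref{L:multiple}, so $C_W(p\g)\in\ub_\Z$ by Lemma \ref{L:char}.
The general cokernel for $p\g$ has dimension at most $pD$.
So the exponents of $C_W(p\g)$ have the form $p\g-\sum_ue(u)b_u$ with $0\leq e(u)\leq pD$, and the coefficient of $x^{p\g}$ is $1$.
Reducing $C_W(p\g)$ modulo $p$ and applying $\kappa$ gives a solution of \eqref{eq:problem} over $\mathbb{F}_p$.
\end{proof}

Theorems \ref{T:main} and \ref{T:cone} together prove Theorem \ref{T:intro}.

\section{Epilogue}

\subsection{Remark on Saturation}
One cannot take $N=1$ in Theorem \ref{T:Hall}.
The skew-symmetric $3\times3$ matrices satisfy its hypothesis, and they are all singular.
So the passage from $N\g$ to $\g$ needs an argument.
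In \cite{F} this step is quoted from \cite[Lemma 6.5]{Fs}, whose hypothesis is that the module is generated by a one-dimensional space at some vertex.
Such a vertex can be adjoined to any quiver representation, including the one just given, so we have not relied on that lemma.
For modules reachable by mutations, the step is carried out in \cite{Ft}.

\subsection{Remark on Genericity}
The proof of Lemma \ref{L:char} uses only that $\Coker d$ is $\mu$-supported.
So for each lattice point $\g$ of $\cone$, we may take any map \eqref{eq:d} with $\mu$-supported cokernel in place of a general one.
The resulting characters again form a basis of $k[\Conf_{2,1}]$.

\end{document}
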